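\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\hdot}{\dot{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Ybar}{\overline{Y}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vect}{span}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\title[Threshold solutions for energy-critical NLS]{A short proof of the classification of threshold solutions for energy-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duyckaerts and Merle classified the radial solutions of the focusing energy-critical Schr\"odinger equation that have the energy of the ground state $W$, in dimensions $3$, $4$ and $5$. We give a short proof of their two theorems. It uses no modulation equations, no nonlinear profile decomposition and no approximate solutions. The scale of a non-scattering solution is controlled by its local mass, and the special solutions $W^\pm$ are obtained, together with their uniqueness, by one application of the inverse function theorem.
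\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\in\{3,4,5\}$, $p=\frac{N+2}{N-2}$ and $F(z)=|z|^{p-1}z$. This note concerns the radial solutions of
\begin{equation}\label{CP}
i\partial_tu+\Delta u+F(u)=0,\qquad u(0)=u_0\in\hdot(\RR^N).
\end{equation}
Let $\HH$ be the real Hilbert space of complex-valued radial functions in $\hdot$, with scalar product $(f,g)=\re\int\nabla f\cdot\nabla\overline g$ and norm $\|f\|$. Each $u_0\in\HH$ gives a unique maximal solution, defined on an interval $I=(-T_-,T_+)$, which conserves
$$E(u)=\frac12\|u\|^2-\frac1{2^*}\int|u|^{2^*},\qquad 2^*=p+1.$$
Scattering on a time interval $J$ is measured in $S(J)=L^{2p}(J\times\RR^N)$. The \emph{symmetries} of \eqref{CP} are the compositions of time translations, phase rotations, the time reversal $u\mapsto\overline u(-t)$ and the scalings $u\mapsto u(t/\lambda^2)_{[\lambda]}$, where $f_{[\lambda]}(x)=\lambda^{-\frac{N-2}2}f(x/\lambda)$.

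The ground state
$$W(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}2}$$
is a stationary solution, and $\|W\|^2=\int W^{2^*}=NE(W)$. Kenig and Merle \cite{KeMe06} proved that radial solutions with $E(u_0)<E(W)$ and $\|u_0\|<\|W\|$ scatter. Duyckaerts and Merle \cite{DuMe09} then described the level $E(u_0)=E(W)$ by the following two theorems.

\begin{theo}\label{th.exist}
Equation \eqref{CP} has two radial solutions $W^-$ and $W^+$ of energy $E(W)$, with $T_+(W^\pm)=\infty$ and $W^\pm(t)\to W$ in $\hdot$ as $t\to+\infty$, such that
\begin{gather*}
\|W^-(t)\|<\|W\|,\qquad T_-(W^-)=\infty,\qquad \|W^-\|_{S(-\infty,0)}<\infty,\\
\|W^+(t)\|>\|W\|,\qquad T_-(W^+)<\infty\ \text{ when }N=5.
\end{gather*}
\end{theo}

\begin{theo}\label{th.classif}
Suppose that $u_0\in\HH$ and $E(u_0)=E(W)$.
\begin{enumerate}
\item\label{sub} If $\|u_0\|<\|W\|$, then $I=\RR$, and either $\|u\|_{S(\RR)}<\infty$ or $u=W^-$ up to symmetries.
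\item\label{crit} If $\|u_0\|=\|W\|$, then $u=W$ up to symmetries.
\item\label{super} If $\|u_0\|>\|W\|$ and $u_0\in L^2$, then either $I$ is bounded or $u=W^+$ up to symmetries.
\end{enumerate}
\end{theo}

These results have been extended to higher dimensions \cite{LiZh09,CaFaRo22} and, in case \eqref{sub}, to nonradial data \cite{SuZh18,MMMZ25,ChWa26}. In \cite{MMYZZ26} the assumption $u_0\in L^2$ is removed from \eqref{super}, and $W^+$ is shown to blow up for $N=3,4$ as well. We do not treat these extensions. Our purpose is a simpler proof of Theorems \ref{th.exist} and \ref{th.classif}.

We keep the general plan of \cite{DuMe09} and its central estimate, a localized virial inequality whose errors vanish on the ground states. The argument of Subsection \ref{sub.super} is also essentially the one given there. The rest is changed in three ways.

First, compactness is proved by removing a single bubble, in the spirit of Bourgain's induction on energy \cite{Bo99}, and by using the weak continuity of the flow, an idea found in \cite{BaGe99} for waves. Nonlinear profiles are never superposed.

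Second, we observe that the virial inequality and the local mass together bound the scale of a compact solution, from above and from below. The lower bound adapts the argument by which \cite{KeMe06} excludes finite time blow-up. The resulting short argument (Subsection \ref{sub.sub}) replaces the separate proofs in \cite{DuMe09} of global existence, convergence in mean, non-oscillation and convergence of the scale. It needs no modulation equations, in contrast with \cite{DuMe09,YaZeZh22,ChWa26,MMYZZ26}.

Third, we obtain $W^\pm$ as the two branches of the stable manifold of the time-one map. Invariant manifolds were used for this purpose by Yang, Zeng and Zhang \cite{YaZeZh22}, for the equation with an inverse square potential. They rely on the trichotomy theorem of \cite{LinZe22} and on space-time estimates for the linearized flow; see also \cite{NaRo16} for the hyperbolic dynamics near $W$. In discrete time, Irwin's method \cite{Ir70} applies directly in $\HH$. The linear information it requires is proved here from scratch, and involves no regularity or decay of the eigenfunction.

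No result of \cite{DuMe09} is used. Apart from classical inequalities, we quote the Cauchy theory, the theorem of Kenig and Merle, the inverse Strichartz inequality, and the variational properties of $W$. They are stated in Subsections \ref{sub.known} and \ref{sub.var}.

Section \ref{sec.compact} proves compactness. Section \ref{sec.conv} proves exponential convergence to a ground state, in the subcritical and supercritical cases. Section \ref{sec.linear} determines the solutions that converge exponentially to $W$, and Section \ref{sec.proof} deduces the theorems. Two routine properties of the flow are checked in the appendix.

\subsection*{Notation}
We set $\WW=\{e^{i\theta}W_{[\lambda]}:\theta\in\RR,\ \lambda>0\}$ and call $\lambda$ the \emph{scale} of $e^{i\theta}W_{[\lambda]}$. Since $W_{[\lambda]}\wto0$ as $\lambda\to0$ or $\infty$, the set $\WW$ is closed. We also set $\EE=\{f\in\HH:E(f)=E(W)\}$ and
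$$\dd(f)=\big|\|f\|^2-\|W\|^2\big|,\qquad \tau_R(f)=\|\nabla f\|_{L^2(|x|\ge R)}.$$
A \emph{threshold solution} is a solution with $u_0\in\EE$. We then write $\dd(t)$ for $\dd(u(t))$.

\section{Compactness of subcritical threshold solutions}\label{sec.compact}

By \cite{Au76,Ta76}, $\int|f|^{2^*}\le\|W\|^{2-2^*}\|f\|^{2^*}$ on $\HH$, with equality only for multiples of elements of $\WW$. Hence
\begin{equation}\label{sob}
\|f\|\le\|W\|\ \Longrightarrow\ \|f\|^2\le NE(f),\qquad\text{and}\qquad \{f\in\EE:\dd(f)=0\}=\WW.
\end{equation}
By uniqueness and continuity, a threshold solution with $u_0\notin\WW$ is therefore either \emph{subcritical} ($\|u(t)\|<\|W\|$ on $I$) or \emph{supercritical} ($\|u(t)\|>\|W\|$ on $I$). Since $\|u(t)\|^2\ge2E(W)$, we may choose for each $t$ a radius $\rho(t)>0$ with
$$\tau_{\rho(t)}(u(t))^2=E(W).$$

\begin{prop}\label{prop.compact}
Let $u$ be a subcritical threshold solution with $\|u\|_{S(0,T_+)}=\infty$. Then
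$$K=\big\{u(t)_{[1/\rho(t)]}:0\le t<T_+\big\}$$
is relatively compact in $\HH$, and $\rho$, $1/\rho$ are bounded on compact subintervals of $[0,T_+)$.
\end{prop}

\subsection{Known results on the Cauchy problem}\label{sub.known}
Solutions belong to $C(I;\hdot)$, satisfy Duhamel's formula, and their gradient has finite Strichartz norms on compact subintervals of $I$. We use the following published facts.

\smallskip\noindent
\textbf{(C1)} \emph{Local theory} \cite{CaWe90,KeMe06,KiVi13}. The time of existence is bounded below on compact subsets of $\HH$. The $L^2$ norm is conserved if it is finite at one time. If $\|u\|_{S(0,T_+)}<\infty$, then $T_+=\infty$. The Strichartz norms of $\nabla u$ on $J$ are bounded in terms of $\sup_J\|u(t)\|$ and $\|u\|_{S(J)}$.

\smallskip\noindent
\textbf{(C2)} \emph{Stability} \cite{TaVi05}, \cite[Theorem 3.8]{KiVi13}. For each $A>0$ there are $\eps,C>0$ with the following property. Let $\tilde u$ be a solution on $J\ni0$ with $\sup_J\|\tilde u(t)\|+\|\tilde u\|_{S(J)}\le A$, and let $\|\xi\|\le A$ and $\|e^{it\Delta}\xi\|_{S(J)}\le\eps$. Then the solution with data $\tilde u(0)+\xi$ exists on $J$, and its $S(J)$ norm is at most $C$.

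\smallskip\noindent
\textbf{(C3)} \emph{Scattering below the threshold} \cite[Corollary 5.14]{KeMe06}. If $u_0\in\HH$, $\|u_0\|\le\|W\|$ and $E(u_0)\le E(W)-\eta$ with $\eta>0$, then $u$ is global, $\|u(t)\|<\|W\|$ for all $t$, and $\|u\|_{S(\RR)}$ is bounded by a constant depending only on $\eta$.

\smallskip\noindent
\textbf{(C4)} \emph{Inverse Strichartz inequality} \cite{Ke01}, \cite[Section 4]{KeMe06}. If $(f_n)$ is bounded in $\HH$ and $\inf_n\|e^{it\Delta}f_n\|_{S(\RR)}>0$, there are $\lambda_n>0$ and $s_n\in\RR$ such that a subsequence of $e^{is_n\Delta}\big((f_n)_{[\lambda_n]}\big)$ has a nonzero weak limit.

\smallskip
Define $q$ by $\frac2p+\frac Nq=\frac N2$. As $p>2$, the pair $(p,q)$ is admissible. Put $\|u\|_{X(J)}=\|\nabla u\|_{L^p(J;L^q)}$. The estimate
\begin{equation}\label{nonlin}
\|F(u)\|_{L^1(J;\hdot)}\le C\|u\|_{X(J)}^p
\end{equation}
and the next lemma are proved in the appendix.

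\begin{lemma}\label{lem.flow}
\begin{enumerate}
\item\label{weak} Let $u_n$ and $U$ be solutions on a compact interval $J=[t_0,t_1]$, with $(u_n)$ bounded in $S(J)\cap L^\infty(J;\hdot)$. If $u_n(t_0)\wto U(t_0)$, then $u_n(t_1)\wto U(t_1)$.
\item\label{smooth} For every $T>0$, the map $u_0\mapsto u$ is defined and $C^1$ from a neighborhood of $W$ in $\HH$ to $C([-T,T];\HH)$. Its derivative at $W$ is the solution map of $i\partial_th+\Delta h+F'(W)h=0$, and this linear equation is well posed in $C(\RR;\HH)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of the compactness}
Combining (C2) and (C3) gives the following.

\begin{claim}\label{claim.pert}
For each $\eta>0$ there are $\eps_\eta,C_\eta>0$ such that, if $r,\xi\in\HH$ and $J\ni0$ satisfy
$$\|r\|,\|\xi\|\le\|W\|,\qquad E(r)\le E(W)-\eta,\qquad\|e^{it\Delta}\xi\|_{S(J)}\le\eps_\eta,$$
then the solution with data $r+\xi$ exists on $J$ and has $S(J)$ norm at most $C_\eta$.
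\end{claim}

Let $t_n\to T_+$. We show that a subsequence of $u(t_n)$ converges after rescaling. By (C2) with $\tilde u=0$, the norms $\|e^{it\Delta}u(t_n)\|_{S(\RR)}$ are bounded below, so (C4) applies. Let $u_n$ be the solution with data $u(t_n)_{[\lambda_n]}$. After extraction, $e^{is_n\Delta}u_n(0)\wto\phi\ne0$, and
\begin{equation}\label{large}
\|u_n\|_{S(0,T_+(u_n))}=\infty,\qquad\|u_n\|_{S(-T_-(u_n),0)}\ge\|u\|_{S(0,t_n)}\to\infty.
\end{equation}
Extracting again and changing $\phi$, we may assume that $s_n\to\pm\infty$ or that $s_n=0$.

\medskip\noindent\emph{Step 1: the case $s_n\to\pm\infty$ does not occur.}
Let $\xi_n=e^{-is_n\Delta}\phi$ and $r_n=u_n(0)-\xi_n$. Then $\|r_n\|^2=\|u_n(0)\|^2-\|\phi\|^2+o(1)$, and $\xi_n\to0$ in $L^{2^*}$ by dispersion. Thus $\|r_n\|\le\|W\|$ for large $n$, and $E(r_n)\to E(W)-\frac12\|\phi\|^2$. Moreover $\|e^{it\Delta}\xi_n\|_{S(J)}\to0$, with $J=(-\infty,0]$ if $s_n\to+\infty$ and $J=[0,\infty)$ if $s_n\to-\infty$. Claim \ref{claim.pert} then contradicts \eqref{large}.

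\medskip\noindent\emph{Step 2: the case $s_n=0$.}
By the Brezis--Lieb lemma \cite{BrLi83}, if $f_n\in\EE$, $\|f_n\|\le\|W\|$ and $f_n\wto f\ne0$, then
\begin{equation}\label{BL}
\|f_n-f\|\le\|W\|\ \text{ for large }n,\qquad E(f_n-f)\to E(W)-E(f).
\end{equation}
If $E(\phi)\ge E(W)$, then \eqref{BL} and \eqref{sob} give $u_n(0)\to\phi$ strongly, as desired.

Suppose instead that $E(\phi)<E(W)$. By \eqref{sob}, $\eta:=E(\phi)/2$ is positive. Let $U$ be the solution with data $\phi$. By (C3), (C1) and \eqref{nonlin}, $U\in S(\RR)$ and $F(U)\in L^1(\RR;\hdot)$. We can therefore choose $0=a_0<a_1<\dots<a_k=\infty$ such that, on each $J_j=(a_j,a_{j+1})$,
$$\big\|e^{i(t-a_j)\Delta}U(a_j)\big\|_{S(J_j)}\le\|U\|_{S(J_j)}+C\|F(U)\|_{L^1(J_j;\hdot)}\le\eps_\eta.$$
Assume that $u_n(a_j)$ is defined for large $n$ and that $u_n(a_j)\wto U(a_j)$; this holds for $j=0$. By \eqref{BL}, Claim \ref{claim.pert} applies for large $n$ with $\xi=U(a_j)$ and $r=u_n(a_j)-U(a_j)$. Thus $u_n$ exists on the closure of $J_j$, and $\|u_n\|_{S(J_j)}\le C_\eta$. If $j+1<k$, Lemma \ref{lem.flow}\eqref{weak} gives $u_n(a_{j+1})\wto U(a_{j+1})$. After $k$ steps we find that $\|u_n\|_{S(0,\infty)}<\infty$ for large $n$, contrary to \eqref{large}.

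\medskip\noindent\emph{Step 3: conclusion.}
Every sequence in $[0,T_+)$ now has a subsequence $(t_n)$ such that $u(t_n)_{[\lambda_n]}$ converges to some $\phi$. If the sequence stays away from $T_+$, this holds with $\lambda_n=1$, by continuity. We have $\tau_{\lambda_n\rho(t_n)}(\phi)^2\to E(W)$ and $\|\phi\|^2\ge2E(W)$. Hence $\lambda_n\rho(t_n)$ stays in a compact subset of $(0,\infty)$. Both assertions of Proposition \ref{prop.compact} follow.\qed

\section{Convergence to a ground state}\label{sec.conv}

We call a threshold solution \emph{trapped} if either
\begin{itemize}
\item it is subcritical and $\|u\|_{S(0,T_+)}=\infty$, or
\item it is supercritical, $u_0\in L^2$ and $T_+=\infty$.
\end{itemize}

\begin{prop}\label{prop.conv}
If $u$ is trapped, then $T_+=\infty$, and there are $g\in\WW$ and $c,C>0$ such that $\|u(t)-g\|\le Ce^{-ct}$ for $t\ge0$. Moreover, $\overline u(-t)$ is not trapped.
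\end{prop}

\subsection{Distance to the ground states}\label{sub.var}
Write $h=h_1+ih_2$ with $h_1,h_2$ real, and set
\begin{gather*}
L_+=-\Delta-pW^{p-1},\qquad L_-=-\Delta-W^{p-1},\qquad W_1=\tfrac{N-2}2W+x\cdot\nabla W,\\
Q(h)=\langle L_+h_1,h_1\rangle+\langle L_-h_2,h_2\rangle,
\end{gather*}
where $\langle\cdot,\cdot\rangle$ is the duality between $\dot H^{-1}$ and $\hdot$. Let $B$ be the symmetric bilinear form associated with $Q$. Taylor's formula gives
\begin{equation}\label{taylor}
E(W+h)=E(W)+\tfrac12Q(h)+o(\|h\|^2).
\end{equation}
We quote two properties of $W$.

\smallskip\noindent
\textbf{(V1)} \cite{Li85} If $f_n\in\HH$, $\|f_n\|\to\|W\|$ and $\|f_n\|_{L^{2^*}}\to\|W\|_{L^{2^*}}$, then $\dist(f_n,\WW)\to0$.

\smallskip\noindent
\textbf{(V2)} \cite[Appendix D]{Re90}, \cite{BiEg91} On real functions in $\HH$, the problem $-\Delta h=\mu W^{p-1}h$ has discrete spectrum. Its two lowest eigenvalues are $1$ and $p$. They are simple, with eigenfunctions $W$ and $W_1$.

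\smallskip
Let $Z_0=\vect\{iW,W_1\}$, the tangent plane to $\WW$ at $W$. Then $W\perp Z_0$, $B(Z_0,\cdot)=0$ and $B(W,\cdot)=(1-p)(W,\cdot)$. Applying (V2) to $h_1$ and $h_2$ gives
\begin{equation}\label{coer}
h\perp W\ \Longrightarrow\ Q(h)\ge c\dist(h,Z_0)^2.
\end{equation}
In particular $L_-$ is nonnegative, and it is coercive on the real functions orthogonal to $W$. The next lemma follows the argument of \cite{BiEg91}.

\begin{lemma}\label{lem.dist}
For each $f\in\EE$ there is $g\in\WW$ with $\|f-g\|\le C\dd(f)$.
\end{lemma}

\begin{proof}
Since $\|f\|\le C(1+\dd(f))$, we may assume that $\dd(f)$ is small. Then $\dist(f,\WW)$ is small by (V1). This distance is attained, because $W_{[\lambda]}\wto0$ as $\lambda\to0$ or $\infty$, and by symmetry we may assume that it is attained at $W$. Thus $v=f-W$ is orthogonal to $Z_0$. Write $v=\alpha W+h$ with $h\perp W$. By \eqref{taylor} and \eqref{coer},
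$$o(\|v\|^2)=Q(v)=\alpha^2Q(W)+Q(h)\ge c\|h\|^2-C\alpha^2.$$
Hence $\|v\|\le C|\alpha|$, and $\dd(f)=\big|2\alpha\|W\|^2+\|v\|^2\big|\ge c\|v\|$.
\end{proof}

\subsection{Local mass and virial identity}
Fix a smooth, radial, nonincreasing function $\psi$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Let $\psi_R(x)=\psi(x/R)$ and $\varphi_R(r)=\int_0^rs\psi_R(s)\,ds$, where $r=|x|$. Thus $\varphi_R=r^2/2$ for $r\le R$, $\varphi_R$ is constant for $r\ge2R$, and $\varphi_R''\le1$. Define
\begin{gather*}
m_R(f)=\int\psi_R|f|^2,\qquad j_R(f)=2\im\int\overline f\,\nabla f\cdot\nabla\psi_R,\qquad G_R(f)=\im\int\overline f\,\nabla f\cdot\nabla\varphi_R,\\
A_R(f)=\int_{|x|\ge R}\Big(2(\varphi_R''-1)|\nabla f|^2+\frac2N(N-\Delta\varphi_R)|f|^{2^*}-\frac12(\Delta^2\varphi_R)|f|^2\Big).
\end{gather*}
By Hardy's inequality and dominated convergence,
\begin{equation}\label{smallo}
m_R(f)=o(R^2)\quad\text{as }R\to\infty,\text{ for each }f\in\HH.
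\end{equation}
On $\EE$ we have $\|f\|^2-\int|f|^{2^*}=\frac2{N-2}(\|W\|^2-\|f\|^2)$. For a threshold solution, the usual local mass and virial identities (see \cite{KeMe06}) therefore read
\begin{equation}\label{ident}
\frac d{dt}m_R(u)=j_R(u),\qquad\frac d{dt}G_R(u)=\frac4{N-2}\big(\|W\|^2-\|u\|^2\big)+A_R(u).
\end{equation}

\begin{lemma}\label{lem.key}
For $f\in\EE$ and $R>0$, with $C$ depending only on $N$ and $\psi$,
\begin{align}
\label{key1}|j_R(f)|+R^{-2}|G_R(f)|&\le C\dd(f),\\
\label{key2}|j_R(f)|+|A_R(f)|&\le C\tau_R(f)\,\dd(f)\qquad\text{if }\|f\|\le2\|W\|.
\end{align}
\end{lemma}

\begin{proof}
The functionals $j_R$, $G_R$ and $A_R$ vanish at every $g\in\WW\cup\{0\}$. For the first two, this is because $g$ has constant phase. For the third, apply \eqref{ident} to the stationary solution $g\in\WW$. Put $h=f-g$.

Since $|\nabla\psi_R|+R^{-2}|\nabla\varphi_R|\le C/|x|$, Hardy's inequality bounds the left side of \eqref{key1} by $C(\|f\|+\|g\|)\|h\|$. We take $g$ from Lemma \ref{lem.dist} if $\|f\|\le2\|W\|$. Otherwise we take $g=0$ and use $\|f\|^2\le\frac43\dd(f)$.

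For \eqref{key2}, note that for $v\in\HH$,
$$\|v/|x|\|_{L^2(|x|\ge R)}+\|v\|_{L^{2^*}(|x|\ge R)}\le C\tau_R(v),$$
as one sees by replacing $v$ with the constant $v(R)$ inside the ball. The integrands of $j_R$ and $A_R$ are supported in $|x|\ge R$, and $|\varphi_R''|+|\Delta\varphi_R|+|x|^2|\Delta^2\varphi_R|\le C$. As $f$ and $g$ are bounded in $\HH$, subtracting the values at $g$ gives
$$|j_R(f)|+|A_R(f)|\le C\big(\tau_R(f)+\tau_R(h)\big)\tau_R(h).$$
Choose $g$ to be either $0$ or the ground state of Lemma \ref{lem.dist}, whichever makes $\tau_R(h)$ smaller. Then $\tau_R(h)\le\tau_R(f)$ and $\tau_R(h)\le C\dd(f)$.
\end{proof}

In particular, every threshold solution satisfies, uniformly in $R$,
\begin{equation}\label{mass}
|m_R(u(t))-m_R(u(s))|\le C\int_t^s\dd,\qquad t\le s.
\end{equation}

\begin{lemma}\label{lem.noconc}
If $u$ is a threshold solution with $\int_0^{T_+}\dd<\infty$, there is no sequence $t_n\to T_+$ such that $u(t_n)\wto0$.
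\end{lemma}

\begin{proof}
Otherwise $m_R(u(t_n))\to0$ for each $R$, by Rellich's theorem. Take $s=t_n$ in \eqref{mass}, and let $n\to\infty$ and then $R\to\infty$. This gives $\|u(t)\|_{L^2}^2\le C\int_t^{T_+}\dd$. The left side is thus finite, hence constant, and the right side tends to $0$ as $t\to T_+$. So $u=0$, although $E(u)=E(W)>0$.
\end{proof}

The main step toward Proposition \ref{prop.conv} is the following lemma. We put $\sigma=1$ in the subcritical case and $\sigma=-1$ in the supercritical case.

\begin{lemma}\label{lem.mono}
If $u$ is trapped, then $T_+=\infty$, $\int_0^\infty\dd<\infty$, and for all large $R$,
\begin{equation}\label{mono}
\sigma\frac d{dt}G_R(u(t))\ge\dd(t),\qquad t\ge0.
\end{equation}
\end{lemma}

Since $\frac4{N-2}\ge\frac43$, the inequality in \eqref{mono} holds at any time at which $-\sigma A_R(u)\le\frac13\dd(u)$.

\subsection{Proof of Lemma \ref{lem.mono} in the subcritical case}\label{sub.sub}
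Let $\rho$ and $K$ be as in Proposition \ref{prop.compact}. By compactness, $\omega(k):=\sup_K\tau_k$ tends to $0$ as $k\to\infty$. By \eqref{key2},
\begin{equation}\label{tail}
|j_R(u(t))|+|A_R(u(t))|\le C\omega(k)\dd(t)\qquad\text{if }R\ge k\rho(t).
\end{equation}
Each $f\in\overline K$ satisfies $\tau_1(f)^2=E(W)<\|f\|^2$, so it is not identically zero on the unit ball. Hence $m_1\ge c_0>0$ on $\overline K$, and by scaling
\begin{equation}\label{lower}
m_R(u(t))\ge c_0\rho(t)^2\qquad\text{if }R\ge\rho(t).
\end{equation}

\medskip\noindent\emph{Step 1: $\rho$ is bounded above.}
Let $T<T_+$ and $M=\sup_{[0,T]}\rho$. Fix $k_0$ with $C\omega(k_0)\le\frac13$ in \eqref{tail}. Then the inequality in \eqref{mono} holds on $[0,T]$ for every $R\ge k_0M$. Integrating it with $R=k_0M$, and using \eqref{key1} and $\dd\le\|W\|^2$, we get
\begin{equation}\label{intd}
\int_0^T\dd\le CM^2.
\end{equation}
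Now take $R=kM$ with $k\ge1$. By \eqref{lower}, \eqref{ident}, \eqref{tail} and \eqref{intd},
$$c_0M^2\le\sup_{[0,T]}m_{kM}(u(t))\le m_{kM}(u_0)+C\omega(k)M^2,$$
where $C$ does not depend on $k$ or $T$. Fix $k$ so large that $C\omega(k)\le c_0/2$. Then $c_0M^2\le2m_{kM}(u_0)$. By \eqref{smallo}, this bounds $M$ independently of $T$.

Consequently $\int_0^{T_+}\dd<\infty$, and the inequality in \eqref{mono} holds on $[0,T_+)$ for all large $R$.

\medskip\noindent\emph{Step 2: $\rho$ is bounded below.}
If $\rho(t_n)\to0$, then $t_n\to T_+$ and $u(t_n)\wto0$, by Proposition \ref{prop.compact}. Lemma \ref{lem.noconc} excludes this. Thus $\{u(t):0\le t<T_+\}$ is itself relatively compact, and $T_+=\infty$ by (C1).\qed

\subsection{Proof of Lemma \ref{lem.mono} in the supercritical case}\label{sub.super}
Let $\mu=\|u_0\|_{L^2}$. We show that $A_R(f)\le\frac13\dd(f)$ for all $f\in\EE$ with $\|f\|_{L^2}=\mu$, once $R$ is large in terms of $\mu$. Let $\delta_0>0$ be small.

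Suppose first that $\dd(f)\le\delta_0$. Let $g$ be given by Lemma \ref{lem.dist}, and let $\lambda$ be its scale. By Hardy's inequality,
$$\mu\ge\|g\|_{L^2(|x|\le\lambda)}-C\lambda\|f-g\|\ge(c-C\delta_0)\lambda,$$
so $\lambda\le C\mu$. Hence $\tau_R(f)\le C\delta_0+\tau_{R/(C\mu)}(W)$. The claim follows from \eqref{key2} if we fix $\delta_0$ small and then take $R$ large.

Suppose next that $\dd(f)\ge\delta_0$. We use $\varphi_R''\le1$ and the radial inequality $|f(x)|^2\le C|x|^{1-N}\mu\|f\|$ of Strauss \cite{St77}:
$$A_R(f)\le C\int_{|x|\ge R}|f|^{2^*}+\frac{C\mu^2}{R^2}\le C\mu^2\big(R^{1-N}\mu\|f\|\big)^{\frac2{N-2}}+\frac{C\mu^2}{R^2}.$$
As $R\to\infty$, the right side is $o(1)(1+\|f\|^2)$, and $1+\|f\|^2\le C\dd(f)/\delta_0$. This proves the claim, and with it \eqref{mono}.

The function $t\mapsto\int\varphi_R|u(t)|^2$ is nonnegative on $[0,\infty)$. Its derivative $2G_R(u(t))$ is decreasing, so it must remain nonnegative. Integrating \eqref{mono} gives $\int_0^\infty\dd\le G_R(u_0)$.\qed

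\subsection{Proof of Proposition \ref{prop.conv}}
Fix a large $R$. Since $\dd$ is integrable, $\dd(T)\to0$ along a sequence $T\to\infty$, and $G_R(u(T))\to0$ along this sequence by \eqref{key1}. Integrating \eqref{mono}, we obtain
\begin{equation}\label{gronwall}
0<\int_t^\infty\dd\le-\sigma G_R(u(t))\le CR^2\dd(t).
\end{equation}
In particular $\sigma G_R(u_0)<0$ for all large $R$. Since $G_R(\overline u_0)=-G_R(u_0)$, the solution $\overline u(-t)$ cannot also be trapped.

By \eqref{gronwall} and Gronwall's lemma, $\int_t^\infty\dd\le Ce^{-ct}$. By Lemma \ref{lem.dist}, there are thus $t_n\in[n,n+1]$ and $g_n\in\WW$ with $\|u(t_n)-g_n\|\le Ce^{-cn}$. The scales of the $g_n$ are bounded below by some $\lambda_0>0$. Indeed, otherwise a subsequence of $u(t_n)$ would tend weakly to $0$, against Lemma \ref{lem.noconc}. Rescaling Lemma \ref{lem.flow}\eqref{smooth}, with $T=2/\lambda_0^2$, gives for large $n$
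$$\|u(t)-g_n\|\le Ce^{-cn}\qquad\text{if }|t-t_n|\le2.$$
Taking $t=t_{n+1}$, we get $\|g_{n+1}-g_n\|\le Ce^{-cn}$. So $g_n$ converges exponentially to some $g\in\WW$, and so does $u(t)$.\qed

\section{The stable manifold of $W$}\label{sec.linear}

\begin{prop}\label{prop.stable}
There are threshold solutions $W^-$ (subcritical) and $W^+$ (supercritical) that converge exponentially to $W$ as $t\to+\infty$. Every radial solution that converges exponentially to $W$ as $t\to+\infty$ is either $W$ or a time translate of $W^-$ or $W^+$.
\end{prop}

Let $\Phi$ be the time-one map of \eqref{CP} near $W$, and let $\Gamma=\Phi'(W)$. By Lemma \ref{lem.flow}\eqref{smooth}, $\Gamma$ is the time-one map of
\begin{equation}\label{lin}
\partial_th_1=L_-h_2,\qquad\partial_th_2=-L_+h_1,
\end{equation}
and it is invertible. Differentiate the identity $\Phi=\mathrm{Id}$ along $\WW$, and expand $E(\Phi(W+sh))=E(W+sh)$ as $s\to0$ by \eqref{taylor}. This gives
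\begin{equation}\label{invar}
\Gamma=\mathrm{Id}\ \text{ on }Z_0,\qquad Q(\Gamma h)=Q(h)\ \text{ on }\HH.
\end{equation}

\subsection{The linearized flow}
The eigenvalue below comes from a classical variational principle (compare \cite{Gr88} and the appendix of \cite{DuMe09}). Our test function is a truncation of $|x|^2W$, whose analogue for the ground states of subcritical equations appears in \cite{We85}.

\begin{lemma}\label{lem.Y}
There are $e_0>0$ and $Y=Y_1+iY_2\in\HH$ such that $\Gamma Y=e^{-e_0}Y$, $\Gamma\Ybar=e^{e_0}\Ybar$ and $Q(Y_1)<0$.
\end{lemma}

\begin{proof}
All functions in this proof, except $Y$, are real and radial. On $D=\{g\in\hdot:L_-g\in\hdot\}$, consider
$$\kappa=\inf\big\{Q(L_-g):g\in D,\ \langle L_-g,g\rangle\le1\big\}.$$

\smallskip\noindent\emph{Step 1: $\kappa<0$.}
The function $L_-(\varphi_RW)=-2\nabla\varphi_R\cdot\nabla W-W\Delta\varphi_R$ equals $-2(W+W_1)$ for $|x|\le R$. Its gradient is $O(|x|^{1-N})$, uniformly in $R$. It therefore converges to $-2(W+W_1)$ in $\hdot$ as $R\to\infty$, and $Q(W+W_1)=Q(W)<0$.

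\smallskip\noindent\emph{Step 2: $\kappa$ is attained.}
Let $g\in D$ with $\langle L_-g,g\rangle\le1$, and let $f=L_-g$. Since $0\le L_-\le-\Delta$, the Cauchy--Schwarz inequality for $L_-$ gives $\|f\|_{\dot H^{-1}}\le1$, whence $\|f\|_{L^2}^2\le\|f\|$. As $W\le1$, it follows that $Q(f)\ge\|f\|^2-p\|f\|$. Thus $\kappa$ is finite, and $L_-g_n$ is bounded in $\hdot$ along a minimizing sequence. We may take $g_n\perp W$, and then $g_n$ is bounded too.

The forms associated with $L_\pm$ are weakly lower semicontinuous on $\hdot$, because $W^{p-1}\in L^{N/2}$. So a weak limit $g$ of $(g_n)$ is a minimizer. Write $\kappa=-e_0^2$ with $e_0>0$, and $f=L_-g$. By homogeneity, $\langle L_-g,g\rangle=1$.

\smallskip\noindent\emph{Step 3: the equation.}
The quadratic form $k\mapsto Q(L_-k)+e_0^2\langle L_-k,k\rangle$ is nonnegative on $D$ and vanishes at $g$. Hence
$$\langle L_+f,L_-k\rangle+e_0^2\langle L_-k,g\rangle=0\qquad\text{for all }k\in D.$$
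By the Lax--Milgram theorem on $W^\perp$, every test function $\chi$ with $\int\chi W=0$ is of the form $L_-k$ with $k\in D$. So $L_+f+e_0^2g$ is a multiple of $W$. Adding a multiple of $W$ to $g$, which does not change $f$, we obtain $L_+f=-e_0^2g$.

Let $Y=f-ie_0g$. Then $e^{-e_0t}Y$ and $e^{e_0t}\Ybar$ solve \eqref{lin}, and $Q(Y_1)=\kappa<0$.
\end{proof}

By \eqref{coer}, $(W,Y_1)\ne0$. Changing the sign of $Y$ if necessary, we assume $(W,Y_1)>0$.

\begin{lemma}\label{lem.split}
There is a continuous linear form $\ell$ on $\HH$ such that $\ell(Y)=1$, $\ell\circ\Gamma=e^{-e_0}\ell$, and
$$\|\Gamma^{-n}h\|\le C(1+n)\|h\|\qquad\text{for }h\in\ker\ell,\ n\ge0.$$
\end{lemma}

\begin{proof}
By \eqref{invar}, $Q(Y)=Q(\Ybar)=0$, so $B(Y,\Ybar)=2Q(Y_1)\ne0$. The form $\ell=B(\cdot,\Ybar)/B(Y,\Ybar)$ has the first two properties. Its kernel is $\RR\Ybar\oplus Z$, where
$$Z=\{h:B(h,Y)=B(h,\Ybar)=0\}$$
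is invariant under $\Gamma^{-1}$. The estimate is clear on $\RR\Ybar$.

Let $h\in Z$, and choose $s\in\RR$ with $h+sY_1\perp W$. As $B(h,Y_1)=0$, \eqref{coer} gives
$$c\dist(h+sY_1,Z_0)^2\le Q(h+sY_1)=Q(h)-s^2|Q(Y_1)|.$$
Therefore $\dist(h,Z_0)^2\le CQ(h)$ on $Z$. Since $Q$ is invariant, $\dist(\Gamma^{-k}h,Z_0)\le C\|h\|$ for all $k\ge0$. Since $\Gamma^{-1}-\mathrm{Id}$ vanishes on $Z_0$, this implies $\|\Gamma^{-k-1}h-\Gamma^{-k}h\|\le C\|h\|$. Summing over $k<n$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop.stable}}
\emph{Step 1: exponentially decaying orbits of $\Phi$.}
Let $0<\gamma<e_0$. Let $\mathcal S_\gamma$ be the Banach space of sequences $v=(v_n)_{n\ge0}$ in $\HH$ with finite norm $\sup_ne^{\gamma n}\|v_n\|$. Define, with values in $\RR\times\mathcal S_\gamma$,
$$\Lambda v=\big(\ell(v_0),(v_{n+1}-\Gamma v_n)_n\big),\qquad\Psi(v)=\big(\ell(v_0),(W+v_{n+1}-\Phi(W+v_n))_n\big),$$
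the second map for small $v$.

The linear map $\Lambda$ is an isomorphism. Indeed, if $\Lambda v=0$, then $v_n=\Gamma^nv_0\in\ker\ell$, so that $\|v_0\|\le C(1+n)\|v_n\|\to0$. Moreover, with $\Pi h=h-\ell(h)Y$, the equation $\Lambda v=(a,r)$ is solved by
$$v_n=\Big(ae^{-e_0n}+\sum_{k<n}e^{-e_0(n-1-k)}\ell(r_k)\Big)Y-\sum_{k\ge n}\Gamma^{n-1-k}\Pi r_k.$$
This sequence belongs to $\mathcal S_\gamma$, by Lemma \ref{lem.split} and because $0<\gamma<e_0$.

Since $\Phi$ is $C^1$, the Lipschitz constant of $\Psi-\Lambda$ on a ball centered at $0$ tends to $0$ with the radius. By the Lipschitz inverse function theorem, there are such a ball $\mathcal B_\gamma$ and a number $a_\gamma>0$ with the following property. For $|a|\le a_\gamma$, the equation $\Psi(v)=(a,0)$ has exactly one solution in $\mathcal B_\gamma$, and $v_0=aY+o(a)$ as $a\to0$. Put $f_a=W+v_0$. Then $f_0=W$, $\Phi^n(f_a)=W+v_n$, and
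$$\|f_a\|^2-\|W\|^2=2a(W,Y_1)+o(a).$$
Decreasing $a_\gamma$, we may assume that this quantity has the sign of $a$.

\medskip\noindent\emph{Step 2: existence.}
Take $\gamma=e_0/2$ and a small $a>0$, and let $W^\pm$ be the solution with data $f_{\pm a}$. By Lemma \ref{lem.flow}\eqref{smooth}, it exists for all $t\ge0$ and $\|W^\pm(t)-W\|\le Ce^{-\gamma t}$. Its energy is constant, hence equal to $E(W)$. By Step 1, $W^-$ is subcritical and $W^+$ is supercritical.

\medskip\noindent\emph{Step 3: uniqueness.}
Let $u\ne W$ be a radial solution that converges exponentially to $W$. It is a threshold solution, and it is subcritical or supercritical. We treat the first case; the second is identical. Choose $\gamma\le e_0/2$ such that $\|u(t)-W\|\le Ce^{-\gamma t}$, and use Step 1 with this $\gamma$.

Let $a(t)=\ell(u(t)-W)$. For large $t$ we have $|a(t)|\le a_\gamma$, and the sequence $(u(t+n)-W)_n$ lies in $\mathcal B_\gamma$. Its image under $\Psi$ is $(a(t),0)$. Hence $u(t)=f_{a(t)}$, and in particular $a(t)<0$. Since $a(t)$ is continuous and tends to $0$, the solution $u$ passes through $f_a$ for every sufficiently small $a<0$. The same reasoning applies to $W^-$. So the two trajectories meet, and $u$ is a time translate of $W^-$.\qed

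\section{Proof of the main results}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{th.exist}]
Let $W^\pm$ be given by Proposition \ref{prop.stable}. Only their behavior for negative times remains to be checked.

Since $W^-(t)\to W$ in $L^{2^*}$ and $2p>2^*$, H\"older's inequality on the unit ball bounds $\|W^-(t)\|_{L^{2p}}$ from below for large $t$. Thus $\|W^-\|_{S(0,\infty)}=\infty$, and $W^-$ is trapped. By Proposition \ref{prop.conv}, its time reversal is not trapped. This means that $\|W^-\|_{S(-T_-,0)}<\infty$, and then $T_-(W^-)=\infty$ by (C1).

If $N=5$, then $W\in L^2$. Letting $s\to\infty$ in \eqref{mass} gives
$$m_R(W^+(0))\le\|W\|_{L^2}^2+C\int_0^\infty\dd(W^+(t))\,dt$$
for all $R$, and the right side is finite. So $W^+(0)\in L^2$, and $W^+$ is trapped. Its time reversal is not trapped, which means that $T_-(W^+)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.classif}]
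Case \eqref{crit} is contained in \eqref{sob}. In the other two cases, suppose first that neither $u$ nor $\overline u(-t)$ is trapped. In case \eqref{sub}, this says that $\|u\|_{S(I)}<\infty$, and then $I=\RR$ by (C1). In case \eqref{super}, it says that $I$ is bounded.

Otherwise, we may assume after a time reversal that $u$ is trapped. By Proposition \ref{prop.conv}, after a phase rotation and a scaling, $u$ converges exponentially to $W$. By Proposition \ref{prop.stable}, it is then a time translate of $W^-$ in case \eqref{sub}, and of $W^+$ in case \eqref{super}. In case \eqref{sub} we again have $I=\RR$, because $W^-$ is global.
\end{proof}

\section{Appendix}

\subsection{The nonlinear estimate}
We have $2<q<N$, and the Sobolev exponent $q^*=\frac{Nq}{N-q}$ satisfies $\frac{p-1}{q^*}+\frac1q=\frac12$. Since $p>2$, the function $F$ is $C^2$ on $\RR^2$, and $F^{(k)}$ is homogeneous of degree $p-k$ for $k\le2$. We have
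$$\nabla F(u)=F'(u)\nabla u,\qquad\nabla(F'(u)h)=F'(u)\nabla h+F''(u)(h,\nabla u).$$
The H\"older and Sobolev inequalities give \eqref{nonlin} and
\begin{equation}\label{dF}
\|F'(u)h\|_{L^1(J;\hdot)}\le C\|u\|_{X(J)}^{p-1}\|h\|_{X(J)}.
\end{equation}
For $k=1,2$, the map $u\mapsto F^{(k)}(u)$ is continuous from $L^p_tL^{q^*}_x$ to $L^{p/(p-k)}_tL^{q^*/(p-k)}_x$. The same inequalities therefore show that $F$ is $C^1$ from $X(J)$ to $L^1(J;\hdot)$.

\subsection{Proof of Lemma \ref{lem.flow}}
\eqref{weak} By the equation, $\partial_tu_n$ is bounded in $L^\infty(J;\dot H^{-1})$. By the theorems of Rellich and Ascoli, every subsequence has a further subsequence that converges to some $v$ in $C(J;L^p_{\rm loc})$, and weakly in $\hdot$ at each time. The limit solves the equation in the sense of distributions, and $v(t_0)=U(t_0)$. By (C1), it belongs to $X(J)$, so $F(v)\in L^1(J;\hdot)$. Hence $v$ satisfies Duhamel's formula and is a solution in the sense of Subsection \ref{sub.known}. By uniqueness, $v=U$.

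\smallskip
\eqref{smooth} Let $J=[-T,T]$. By the Strichartz estimates, the map
$$(u_0,u)\mapsto e^{it\Delta}u_0+i\int_0^te^{i(t-s)\Delta}F(u(s))\,ds$$
is $C^1$ from $\HH\times X(J)$ to $X(J)\cap C(J;\HH)$, all functions being radial. Since $\nabla W\in L^q$, \eqref{dF} shows that for small $T$ its derivative in $u$ at $(W,W)$ has norm less than $1$ on $X(J)$. The implicit function theorem gives the statement for small $T$. The general case follows by composition, since $W$ is stationary.

Finally, $F'(W)h=pW^{p-1}h_1+iW^{p-1}h_2$ defines a bounded operator on $\HH$, by Hardy's inequality. The linearized equation is thus a bounded perturbation of the free one, and it is well posed in $C(\RR;\HH)$.\qed

\end{document}
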